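\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hg}{\widehat{\fg}}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Central extensions of gauge groups\\ via loops in the total space}
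\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a Lie group with finitely many components and $\kappa$ an invariant
symmetric bilinear form on its Lie algebra. Neeb and Wockel proved, for
finite-dimensional $K$, that the central extensions of gauge algebras defined by
$\kappa$ integrate for all principal $K$-bundles over compact manifolds exactly
when the Cartan $3$-form of $\kappa$ has a discrete group of periods on
$\pi_3(K)$, and that this is the case for the universal form. We give a short
proof. It restricts gauge transformations to loops in the total space of the
bundle, where they become ordinary loops in $K$ and the connection contributes
only a coboundary. The equivalence is obtained for every locally exponential $K$
with finitely many components, without any hypothesis on $\pi_2(K)$.
\end{abstract}

\section*{Introduction}

The loop algebra $C^\infty(\bS^1,\fk)$ of a Lie group $K$ carries the Kac--Moody
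cocycle $\int\kappa(f_1,df_2)$, where $\kappa$ is an invariant symmetric bilinear
form on $\fk$. Pressley and Segal \cite[Sect.~4.4]{PS86} related its
integrability, for compact $K$, to the Cartan $3$-form
$\kappa([x,y],z)$. Maier and Neeb \cite{MN03} passed from the circle to an
arbitrary compact manifold $M$ and showed that the circle still decides whether a
group extension exists.

For a principal $K$-bundle $P\to M$ one replaces $d$ by a covariant derivative.
If $\kappa$ takes values in a $\pi_0(K)$-module $V$, with associated flat bundle
$\bV$, this gives the cocycle
\[
 \omega(f_1,f_2)=[\kappa(f_1,\nabla f_2)]\in
 \Omega^1(M,\bV)/d\Omega^0(M,\bV)
\]
on the gauge algebra $\gau(P)$. Cocycles of this kind were studied by Losev,
Moore, Nekrasov and Shatashvili \cite{LMNS98} and in Wockel's thesis \cite{Wo06}.
Their integrability for finite $\pi_0(K)$ was characterized by Neeb and Wockel
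\cite{NW09}; see also the survey \cite{Ne07}. Janssens and Wockel \cite{JW13}
used the results of \cite{NW09} to obtain universal central extensions. Eyni
\cite{Ey14} treated non-compact $M$, by an argument for the periods which does
not apply to compact~$M$.

Our aim is a simpler proof of the main theorem of \cite{NW09}. As in that paper,
we start from Neeb's general criterion \cite{Ne02}: a cocycle integrates if its
period group is discrete and the adjoint action lifts. The lift is given by an
explicit formula, so the real problem is discreteness. In \cite{NW09} the bundle
is pulled back along loops in $M$. This leads to twisted loop groups, whose
homotopy groups have to be computed. It also requires a study of holonomy and
curvature, to see how the periods change when the loop is deformed.

We use \emph{loops in $P$}. A gauge transformation is a function $P\to K$, so its
restriction to such a loop is an untwisted loop in $K$. On $P$ the connection is a
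global $1$-form, so its contribution to the restricted cocycle is a coboundary.
Hence the integral of any period of $\omega$ over any loop in $P$ lies in one fixed
subgroup of $V$, namely the period group of the ordinary loop group. If this
subgroup is discrete, these integrals cannot change under deformation, and
finitely many loops determine them all. No twisted loop groups, parallel transport
or curvature enter, and we do not use the vanishing of $\pi_2(K)$.

Reduction to the circle is not a new idea. For trivial bundles it is the method of
\cite{MN03}, on which Lemma~\ref{lem:loops} is modelled, and for gauge groups it
goes back to \cite{Wo06} and \cite{NW09}. For connected $K$, choosing a loop in
$P$ amounts to trivializing a pullback of $P$ to the circle. The period formula
of Lemma~\ref{lem:formula} is that of \cite[Sect.~4.4]{PS86} and
\cite[Sect.~2.2]{NW09}, and the action in Lemma~\ref{lem:action} comes from
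\cite[Sect.~3.2]{NW09}; we prove both. The simplification consists in
Lemma~\ref{lem:restrict}, which lets the method for trivial bundles handle all
bundles and disconnected $K$ at once, and in a short treatment of the universal
form.

Section~\ref{sec:1} sets up the cocycle and shows that loops in $P$ detect discrete
subgroups of its target. Section~\ref{sec:2} computes the period group of the loop
group. Section~\ref{sec:3} verifies the two conditions of the criterion and
completes the proof of the following theorem. We write $\eta$ for the left
invariant closed $3$-form on $K$ with $\eta_\one(x,y,z)=\kappa([x,y],z)$, and
$\Pi_\kappa\subseteq V$ for the image of
\[
 \per_\kappa\colon\pi_3(K)\to V,\qquad[\tau]\mapsto\int_{\bS^3}\tau^*\eta .
\]

\begin{theorem}\label{thm:main}
Let $K$ be a Lie group with finitely many components which is finite-dimensional
or, more generally, locally exponential. Let $V$ be a Fr\'echet $\pi_0(K)$-module
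and $\kappa\colon\fk\times\fk\to V$ a continuous $K$-invariant symmetric bilinear
map. These three statements are equivalent:
\begin{enumerate}
\item[\rm(1)] For every principal $K$-bundle $P$ over a compact manifold and every
connection on $P$, the cocycle $\omega$ integrates to a central extension of
$\Gau(P)_0$.
\item[\rm(2)] For the product bundle $\bS^1\times K\to\bS^1$, the cocycle $\omega$
integrates to a central extension of $C^\infty(\bS^1,K)_0$.
\item[\rm(3)] $\Pi_\kappa$ is a discrete subgroup of $V$.
\end{enumerate}
If $\dim K<\infty$ and $\kappa\colon\fk\times\fk\to V(\fk)$ is the universal
invariant symmetric bilinear form, then all three hold.
\end{theorem}

For $\dim K<\infty$ this is the theorem stated in the introduction of \cite{NW09}.
For infinite-dimensional $K$, the equivalence appears in \cite[Sect.~3.2]{NW09}
under the additional hypothesis $\pi_2(K)=0$. That paper also studies Lie group
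bundles that are not gauge bundles, which we do not consider.
Appendix~\ref{app:A} proves the assertion on the universal form, and
Appendix~\ref{app:B} states the criterion from \cite{Ne02}.

\subsection*{Notation and basic concepts}

Lie groups are modelled on locally convex spaces, and $G_0$ is the identity
component of $G$. A Lie group is \emph{locally exponential} if it has a smooth
exponential function which is a local diffeomorphism at $0$. The left logarithmic
derivative of a smooth map $F$ into a Lie group is $\delta F=F^{-1}dF$. It
satisfies the Maurer--Cartan equation $d\delta F+\frac12[\delta F,\delta F]=0$. We
put $\bS^1=\R/\Z$, and loops are smooth maps defined on $\bS^1$.

We use two standard facts about smooth maps. First, for a compact manifold $N$, a
map $X\to C^\infty(N,K)$ is smooth if and only if the corresponding map
$X\times N\to K$ is smooth, and likewise for spaces of sections (the
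\emph{exponential law}). Second, a continuous map from a compact manifold into a
Lie group is homotopic to a smooth one, and homotopic smooth maps are smoothly
homotopic \cite{Wo09}. Thus integrals of closed forms are defined on homotopy
classes.

Let $G$ be a Lie group with Lie algebra $\fg$, let $\fz$ be a Fr\'echet space and
let $\omega\colon\fg\times\fg\to\fz$ be a continuous $2$-cocycle. We write
$\omega^l$ for the left invariant $2$-form on $G$ extending $\omega$. The
\emph{period group} $\Pi_\omega$ is the image of the homomorphism
\[
 \per_\omega\colon\pi_2(G)\to\fz,\qquad
 [\sigma]\mapsto\int_{\bS^2}\sigma^*\omega^l .
\]
A coboundary $-\ell([\cdot,\cdot])$, with $\ell\colon\fg\to\fz$ continuous and
linear, extends to the exact form $d\ell^l$ and so has zero periods. Let
$\hg=\fz\oplus\fg$ with the bracket
$[(z_1,f_1),(z_2,f_2)]=(\omega(f_1,f_2),[f_1,f_2])$. For connected $G$, we say that
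$\omega$ \emph{integrates} if $\hg$ is the Lie algebra extension of a central Lie
group extension $Z\to\widehat G\to G$, where $Z_0$ is the quotient of $\fz$ by a
discrete subgroup.

\section{The central extension of the gauge algebra}\label{sec:1}

Fix $K$, $V$ and $\kappa$ as in Theorem~\ref{thm:main}. Invariance means
$\kappa(\Ad(k)x,\Ad(k)y)=k.\kappa(x,y)$ for $k\in K$. Since $K_0$ acts trivially on
$V$, differentiation gives $\kappa([x,y],z)=\kappa(x,[y,z])$.

Let $P\to M$ be a principal $K$-bundle over a compact manifold, with connection
form $\theta\in\Omega^1(P,\fk)$. We regard the gauge group and the gauge algebra as
consisting of functions on $P$:
\begin{align*}
 \Gau(P)&=\{g\in C^\infty(P,K): g(pk)=k^{-1}g(p)k\},\\
 \gau(P)&=\{f\in C^\infty(P,\fk): f(pk)=\Ad(k)^{-1}f(p)\}.
\end{align*}
The group $\Gau(P)$ is a Lie group with Lie algebra $\gau(P)$, and
$f\mapsto\exp\circ f$ defines a chart near $\one$ \cite[Thm.~1.11]{Wo07}. The
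covariant derivative is $\nabla f=df+[\theta,f]$.

The quotient $\hM=P/K_0$ is a finite covering of $M$, hence compact. Forms with
values in $\bV=P\times_KV$ are the invariant $V$-valued forms on $\hM$:
\[
 \Omega^j(M,\bV)=\Omega^j(\hM,V)^{\pi_0(K)} .
\]
By pullback, these are the horizontal equivariant $V$-valued forms on $P$. Put
\[
 \fz=\Omega^1(M,\bV)/d\Omega^0(M,\bV),\qquad
 \omega(f_1,f_2)=[\kappa(f_1,\nabla f_2)]\in\fz .
\]
The Leibniz rule and the invariance of $\kappa$ give
\begin{align*}
 d\kappa(f_1,f_2)&=\kappa(\nabla f_1,f_2)+\kappa(f_1,\nabla f_2),\\
 d\kappa([f_1,f_2],f_3)&=\textstyle\sum_{\rm cyc}\kappa([f_1,f_2],\nabla f_3),
\end{align*}
so $\omega$ is a $2$-cocycle. Each loop $\gamma$ in $P$ defines a continuous linear
map
\[
 I_\gamma\colon\fz\to V,\qquad[\alpha]\mapsto\int_\gamma\alpha .
\]

\begin{lemma}\label{lem:loops}
\begin{enumerate}
\item[\rm(a)] The maps $I_\gamma$ separate the points of $\fz$. In particular,
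$d\Omega^0(M,\bV)$ is closed and $\fz$ is a Fr\'echet space.
\item[\rm(b)] If $\Gamma\subseteq V$ is a discrete subgroup, then
\[
 \Lambda=\{z\in\fz: I_\gamma(z)\in\Gamma\text{ for every loop $\gamma$ in $P$}\}
\]
is a discrete subgroup of $\fz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The principal bundle $P\to\hM$ has connected structure group, so its pullback to a
circle has a smooth section. Thus every loop in $\hM$ lifts to a loop in $P$, and
the $I_\gamma$ are precisely the integrals over the loops in $\hM$.

(a) If all these integrals of $\alpha\in\Omega^1(M,\bV)$ vanish, then $\alpha=du$
for some $u\in C^\infty(\hM,V)$. Averaging over $\pi_0(K)$ makes $u$ invariant, so
$[\alpha]=0$.

(b) Let $[\alpha]\in\Lambda$. The integral of $\alpha$ over a smooth family of loops
in $\hM$ varies continuously in $\Gamma$, so it is constant. It therefore vanishes
on the boundary of every smooth disc, and $d\alpha=0$ by Stokes' theorem. Choose
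loops $\gamma_1,\dots,\gamma_n$ in $P$ whose images generate $H_1(\hM,\Z)$. If the
integrals of the closed form $\alpha$ over these loops vanish, then all its loop
integrals vanish, and $[\alpha]=0$ by (a). So
$(I_{\gamma_1},\dots,I_{\gamma_n})$ is a continuous injective homomorphism from
$\Lambda$ into the discrete group $\Gamma^n$.
\end{proof}

\begin{remark}
The number $n$ depends on $\hM$ and not only on $M$: a connected double cover of a
surface of genus $2$ has genus $3$. The proof of the Reduction Theorem in
\cite[Sect.~3.1]{NW09} identifies $H^1_{\rm dR}(\hM,V)$ with $H^1_{\rm dR}(M,V)$,
which is not possible in this example. The choice of loops above avoids that step.
\end{remark}

\section{The product bundle over the circle}\label{sec:2}

For $P=\bS^1\times K$, the gauge group is $LK=C^\infty(\bS^1,K)$, and integration
over $\bS^1\times\{\one\}$ identifies $\fz$ with $V$. For the product connection,
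the cocycle is
\[
 \omega_L(f_1,f_2)=\int_0^1\kappa(f_1,f_2')\,dt .
\]
Any other connection gives a cohomologous cocycle, by \eqref{eq:restrict} below.

\begin{lemma}\label{lem:formula}
Let $\sigma\colon\bS^2\to(LK)_0$ be smooth and put $F(s,t)=\sigma(s)(t)$. Then
\[
 2\per_{\omega_L}[\sigma]=\int_{\bS^2\times\bS^1}F^*\eta .
\]
\end{lemma}

\begin{proof}
In local coordinates $x,y$ on $\bS^2$, write $\delta F=a\,dx+b\,dy+c\,dt$. The
Maurer--Cartan equation reads
\[
 \partial_xb-\partial_ya=-[a,b],\qquad
 \partial_ta=\partial_xc+[a,c],\qquad
 \partial_tb=\partial_yc+[b,c].
\]
Using the last two equations and then the first, we get
\begin{align*}
 \kappa(a,\partial_tb)-\kappa(b,\partial_ta)
 &=\kappa(a,\partial_yc)-\kappa(b,\partial_xc)+2\kappa([a,b],c)\\
 &=\partial_y\kappa(a,c)-\partial_x\kappa(b,c)+\kappa([a,b],c).
\end{align*}
Integrate over $t$. The left side becomes
$2\omega_L(a,b)=2(\sigma^*\omega_L^l)(\partial_x,\partial_y)$. The first two terms
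on the right become $-d\beta(\partial_x,\partial_y)$, where
\[
 \beta(v)=\int_0^1\kappa\big(\delta F(v),\delta F(\partial_t)\big)\,dt
\]
is a globally defined $1$-form on $\bS^2$. The last term becomes
$\int_0^1F^*\eta(\partial_x,\partial_y,\partial_t)\,dt$. Now integrate over $\bS^2$
and apply Stokes' theorem.
\end{proof}

\begin{proposition}\label{prop:circle}
$\Pi_{\omega_L}=\frac12\Pi_\kappa$.
\end{proposition}

\begin{proof}
Let $s_0\in\bS^2$ be the base point. Fix a smooth map
$q\colon\bS^2\times\bS^1\to\bS^3$ of degree one that sends
$\bS^2\vee\bS^1=(\bS^2\times\{0\})\cup(\{s_0\}\times\bS^1)$ to the base point. For
a smooth based map $\tau\colon\bS^3\to K$, Lemma~\ref{lem:formula} applied to
$F=\tau\circ q$ shows that $\frac12\per_\kappa[\tau]\in\Pi_{\omega_L}$.

Conversely, let $\sigma\colon\bS^2\to LK$ be smooth with $\sigma(s_0)=\one$, and let
$\sigma_0(s)$ be the constant loop with value $\sigma(s)(0)$. Since $\omega_L$
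vanishes on constant loops, $\per_{\omega_L}[\sigma_0]=0$. The group law of
$\pi_2(LK)$ is induced by pointwise multiplication, so replacing $\sigma$ by
$\sigma\sigma_0^{-1}$ does not change its period. After this replacement, $F$ equals
$\one$ on $\bS^2\vee\bS^1$ and factors continuously through the collapse map onto
$(\bS^2\times\bS^1)/(\bS^2\vee\bS^1)\cong\bS^3$. The collapse map has degree one and
is therefore homotopic to $q$. Hence $F$ is homotopic to $\tau\circ q$ for a smooth
map $\tau\colon\bS^3\to K_0$, and Lemma~\ref{lem:formula} gives
$\per_{\omega_L}[\sigma]=\frac12\per_\kappa[\tau]$.
\end{proof}

The proof also shows that the restriction of $\per_{\omega_L}$ to the based loops,
whose second homotopy group is $\pi_3(K)$, equals $\frac12\per_\kappa$. So it does
not matter which of these two maps is used in condition (3).

\section{From the Lie algebra to the group}\label{sec:3}

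We return to an arbitrary bundle $P\to M$ and put $G=\Gau(P)_0$ and $\fg=\gau(P)$.

\subsection{Discreteness of the period group}

\begin{lemma}\label{lem:restrict}
$I_\gamma(\Pi_\omega)\subseteq\Pi_{\omega_L}$ for every loop $\gamma$ in $P$.
\end{lemma}

\begin{proof}
The homomorphism $r_\gamma\colon G\to LK$, $g\mapsto g\circ\gamma$, is smooth: in
exponential charts it is the continuous linear map $f\mapsto f\circ\gamma$. On $P$
we have
\[
 \kappa(f_1,\nabla f_2)=\kappa(f_1,df_2)-\kappa(\theta,[f_1,f_2]).
\]
Integration over $\gamma$ yields
\begin{equation}\label{eq:restrict}
 I_\gamma\big(\omega(f_1,f_2)\big)
 =\omega_L(f_1\circ\gamma,f_2\circ\gamma)-\ell([f_1,f_2]),
 \qquad\ell(f)=\int_\gamma\kappa(\theta,f).
\end{equation}
The last term is a coboundary and has zero periods. Therefore
$I_\gamma\circ\per_\omega=\per_{\omega_L}\circ\,\pi_2(r_\gamma)$.
\end{proof}

The form $\kappa(\theta,f)$ need not be horizontal, so it does not in general
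descend to $M$. This is why we take the loops in $P$.

\begin{proposition}\label{prop:discrete}
If $\Pi_\kappa$ is discrete, then so is $\Pi_\omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:circle}, $\Pi_\omega$ lies in
the group $\Lambda$ of Lemma~\ref{lem:loops}(b) for $\Gamma=\frac12\Pi_\kappa$.
\end{proof}

\subsection{Lifting the adjoint action}

For $g\in G$, put $\zeta(g)=\delta g+\Ad(g)^{-1}\theta-\theta$. This is the
difference of two connection forms, namely the pullback of $\theta$ under
$p\mapsto pg(p)$ and $\theta$ itself. Hence it is horizontal and equivariant.

\begin{lemma}\label{lem:action}
The formula
\[
 g.(z,f)=\big(z-[\kappa(\zeta(g),f)],\ \Ad(g)f\big)
\]
defines a smooth action of $G$ on $\hg$ by automorphisms, whose derivative is the
adjoint action of $\fg$ on $\hg$.
\end{lemma}

\begin{proof}
In local trivializations, the formula involves only $\delta$ and pointwise smooth
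operations, so it is smooth by the exponential law. From
$\delta(g_1g_2)=\delta g_2+\Ad(g_2)^{-1}\delta g_1$ and
$d(\Ad(g)f)=\Ad(g)(df+[\delta g,f])$ we obtain
\[
 \zeta(g_1g_2)=\zeta(g_2)+\Ad(g_2)^{-1}\zeta(g_1),\qquad
 \nabla(\Ad(g)f)=\Ad(g)\big(\nabla f+[\zeta(g),f]\big).
\]
Elements of the connected group $G$ take their values in $K_0$, so they preserve
$\kappa$. The first identity thus shows that the formula defines an action. The
second gives
\[
 \omega(\Ad(g)f_1,\Ad(g)f_2)=\omega(f_1,f_2)-[\kappa(\zeta(g),[f_1,f_2])],
\]
which says that $g$ preserves the bracket of $\hg$. Finally, the derivative of
$\zeta$ at $\one$ in the direction $h\in\fg$ is $dh+[\theta,h]=\nabla h$. So $h$
acts by
\[
 (z,f)\mapsto\big(-[\kappa(\nabla h,f)],[h,f]\big)=\big(\omega(h,f),[h,f]\big).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (2) is a special case of (1). If (2) holds, then $\Pi_{\omega_L}$ is
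discrete by Theorem~\ref{thm:criterion}(a), and (3) follows from
Proposition~\ref{prop:circle}. If (3) holds, then Proposition~\ref{prop:discrete}
and Lemma~\ref{lem:action} supply the two hypotheses of
Theorem~\ref{thm:criterion}(b), which gives (1). The last assertion follows from
Proposition~\ref{prop:universal}.
\end{proof}

\appendix

\section{Appendix: Periods of the universal form}\label{app:A}

Let $\dim K<\infty$. The universal form is the natural map from $\fk\times\fk$ to
$V(\fk)=S^2(\fk)/\fk.S^2(\fk)$. Every $\fk$-invariant symmetric bilinear map factors
through it. The group $K$ acts on $V(\fk)$ via $\Ad$, and $K_0$ acts trivially. The
corresponding discreteness result in \cite[App.~B]{NW09} is proved by examining the
real simple factors and their maximal compact subgroups. We use trace forms
instead, which requires no distinction of cases.

\begin{proposition}\label{prop:universal}
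If $\kappa$ is the universal form, then $\Pi_\kappa$ is discrete.
\end{proposition}

\begin{proof}
Passing to the universal covering of $K_0$ changes neither $\pi_3(K)$ nor the
periods, so we may assume that $K$ is $1$-connected. By the Levi decomposition,
$K=R\rtimes S$, where $S$ is semisimple and $R$ is $1$-connected and solvable, hence
contractible. Every class in $\pi_3(K)$ is thus represented in $S$. With $\fs$ the
Lie algebra of $S$, we get
\[
 \Pi_\kappa\subseteq W:=\operatorname{span}\kappa(\fs,\fs).
\]

Let $\fs_1,\dots,\fs_r$ be the simple ideals of the complexification $\fs_\C$. Let
$\rho_j$ be the representation of $\fk$ on $\fs_j$ given by the projection
$\fk\to\fs$ followed by the adjoint action. Universality provides real linear maps
$\lambda_j\colon V(\fk)\to\C$ with
\[
 \lambda_j(\kappa(x,y))=\tr_\C\big(\rho_j(x)\rho_j(y)\big).
\]
By Schur's lemma, every invariant complex bilinear form on $\fs_\C$ is a linear
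combination of the Killing forms of the $\fs_j$. Apply this to the complexification
of $\mu\circ\kappa|_{\fs\times\fs}$, where $\mu\in W^*$. It shows that $\mu$ is a
complex linear combination of the $\lambda_j|_W$. Hence
$\lambda=(\lambda_1,\dots,\lambda_r)\colon W\to\C^r$ is injective.

Each $\rho_j$ integrates to a homomorphism $K\to\GL_n(\C)$, where
$n=\dim_\C\fs_j\geq3$. This homomorphism pulls the left invariant $3$-form defined
by $\tr([x,y]z)$ back to $\lambda_j\circ\eta$. Since
$\pi_3(\GL_n(\C))\cong\pi_3({\rm U}(n))\cong\Z$, the periods of that $3$-form are a
cyclic, hence discrete, subgroup of $\C$. This subgroup contains
$\lambda_j(\Pi_\kappa)$. So $\lambda$ maps $\Pi_\kappa$ continuously and injectively
into a discrete subgroup of $\C^r$.
\end{proof}

\section{Appendix: The integrability criterion}\label{app:B}

The following result holds for arbitrary Lie groups and cocycles. It is the same
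criterion from which \cite{NW09} starts.

\begin{theorem}[{Neeb \cite[Prop.~7.6, Thms.~7.9 and 7.12]{Ne02}}]
\label{thm:criterion}
Let $G$ be a connected Lie group with Lie algebra $\fg$, let $\fz$ be a sequentially
complete locally convex space and let $\omega\colon\fg\times\fg\to\fz$ be a
continuous $2$-cocycle.
\begin{enumerate}
\item[\rm(a)] If $\omega$ integrates, then $\Pi_\omega$ is discrete.
\item[\rm(b)] If $\Pi_\omega$ is discrete and the adjoint action of $\fg$ on $\hg$ is
the derivative of a smooth linear action of $G$, then $\omega$ integrates to a
central extension of $G$ by $\fz/\Pi_\omega$.
\end{enumerate}
\end{theorem}

\end{document}
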